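# Exact mixing in an unknown Markov chain on a continuous state space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov chain on the $d$-dimensional torus with an unknown, strictly positive, $s$-Hölder transition density is observed, and a point with exactly the invariant law is sought. On finite state spaces, Lovász and Winkler solved this problem in finite expected time. Here a stopping rule is constructed that does not depend on the density, stops the chain exactly in equilibrium, and has a finite moment of any prescribed order $p<s/(2s+d)$. The exponent is sharp, even among algorithms that may restart the chain at arbitrary points: for a generic density, all moments of higher order are infinite. In particular, finite expected time is impossible for every $s$. Without a known smoothness bound, no exact sampler exists at all. Finally, no unbiased estimator of a stationary mean based on one trajectory can have both finite variance and finite expected cost throughout the class.

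## 1. Introduction

For a transition density $q$ on the torus $\mathbb T^d$, consider the Markov chain
$$
P(X_{n+1}\in dy\mid X_0,\dots,X_n)=q(X_n,y)\,dy,\qquad n\ge0 .
$$
When $q$ is bounded away from zero, the law of $X_n$ converges geometrically fast to an invariant law $\pi_q$, but in general it equals $\pi_q$ at no fixed time. We ask whether this bias can be removed completely when $q$ is unknown. That is, is there a randomised stopping time $\tau$, the same for all $q$ in a given class, such that
$$
X_\tau\sim\pi_q , \tag{1}
$$
and how large must $\tau$ be?

The finite case is well understood. Asmussen, Glynn and Thorisson [4] showed that exact sampling is possible if the number of states is known, and impossible over all countable chains. Aldous [1] gave a fast approximate procedure. Lovász and Winkler [14] achieved (1) in expected time polynomial in the maximal mean hitting time, and Propp and Wilson [18] reduced this to the order of the cover time. Crank and Fill [6] studied interruptible procedures.

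On general state spaces, the known exact methods need more than draws from the kernel. Regenerative samplers [4, 16, 9] simulate a split chain, which requires access to a residual kernel or to the transition density. Lee, Doucet and Łatuszyński [13] showed that a simulator alone suffices, at finite expected cost, if some known *point* is reached in one step with probability bounded below. The unbiased estimators of Glynn and Rhee [7] and of Jacob, O'Leary and Atchadé [11] use regeneration or couplings; see [5] for a survey. To our knowledge, it was not known whether exact sampling is possible from draws of an unknown kernel without atoms, nor at what cost.

We answer both questions for Hölder densities that are bounded below. The answer is governed by the exponent
$$
\gamma=\frac{s}{2s+d}
$$
of nonparametric estimation in $d$ variables, although $q$ has $2d$ of them. For every $p<\gamma$ there is a rule (1) with finite $p$-th moment. For $p>\gamma$ no exact sampler has a finite $p$-th moment throughout the class, even with free restarts. Thus the atom in [13] cannot be replaced by a known smooth minorising density. As an application, a periodic diffusion with unknown bounded drift can be stopped exactly in equilibrium, in any dimension. We also show that one trajectory does not suffice for unbiased estimation with finite variance and finite expected cost.

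The continuous case differs from the finite one because the chain never returns to a state. Transitions out of a given point cannot be repeated, and the symmetries used in [14, 18] are lost. We estimate the bias of a trial rule instead, and correct it at random, increasingly long horizons. The corrections must be truncated to remain probabilities, which creates a new bias. That bias is again estimable, and the procedure contracts in a suitable norm. For the lower bound, we show that an exact sampler with light tails must return one of its simulated points, and that the point from which it was simulated is again an exact sample. This leads to an infinite regress.

Our proofs use the randomised telescoping sums of McLeish [15] and Rhee and Glynn [19], and the kernel estimators and random sign perturbations of minimax theory [20]. A link between smoothness and running time is known for Bernoulli factories [12, 17, 10], which simulate a coin from independent flips of another coin.

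## 2. Main results

### 2.1. Notation and definitions

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. For $s>0$, the space $C^s$ consists of the functions whose derivatives of order $\lceil s\rceil-1$ are Hölder continuous with exponent $s-\lceil s\rceil+1$. Its norm is the maximum of these Hölder constants and of the supremum norms of all derivatives of order less than $s$. For $B>1$ put
$$
\mathcal A^s=\Big\{q\in C^s(\mathbb T^d\times\mathbb T^d):\int q(x,y)\,dy=1\ \ \forall x\Big\},
$$
$$
\mathcal Q(s,B)=\{q\in\mathcal A^s:\ q\ge1/B,\ \|q\|_{C^s}\le B\}.
$$
The set $\mathcal Q(s,B)$ is a complete metric space for the $C^s$-distance. A property holds for *generic* $q$ if it holds on a dense $G_\delta$ subset.

We write $Qg(x)=\int q(x,y)g(y)\,dy$ and $gQ(y)=\int g(x)q(x,y)\,dx$. The $m$-step density is $q^{(m)}$, and $P_{q,x}$ is the law of the chain started at $x$. The invariant law and its density are both denoted by $\pi=\pi_q$, and $\pi(g)=\int g\,d\pi$. Set
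$$
e_m(x,y)=\frac{q^{(m)}(x,y)}{\pi(y)}-1,\qquad \theta=1-\frac1B .
$$
For $q\in\mathcal Q(s,B)$ we have (see the Appendix)
$$
\pi\ge 1/B,\qquad \|\pi\|_{C^s}\le B,\qquad |e_m|\le B^2\theta^{m-1}. \tag{2}
$$
Constants $C$ may change from line to line.

### 2.2. Algorithms and stopping rules

An *algorithm* has a uniform random seed $U$ and makes queries $z_1,z_2,\ldots\in\mathbb T^d$. The response $W_i$ to the $i$-th query has conditional density $q(z_i,\cdot)$ given the past. Each $z_i$ is a Borel function of $U,W_1,\dots,W_{i-1}$. The algorithm specifies a stopping time $\tau$ for the filtration
$$
\mathcal G_n=\sigma(U,W_1,\dots,W_n)
$$
and a $\mathcal G_\tau$-measurable output $O$. None of these rules depends on $q$. For convenience, queries continue after time $\tau$. The law of the run is $P_q$.

The algorithm is *exact* on a class of densities if, for every $q$ in the class, $\tau<\infty$ almost surely and $O\sim\pi_q$.

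This is the active setting of [18]. An algorithm is *passive* if $z_1=X_0$ is given and $z_{i+1}=W_i$, so that it sees one trajectory $X_i=W_i$. A *stopping rule* is a passive algorithm with $O=X_\tau$.

### 2.3. Existence of exact stopping rules

**Theorem 1.** *Let $d\ge1$, $s>0$, $B>1$ and $0<p<s/(2s+d)$. There is a stopping rule, depending only on $d,s,B,p$, such that $X_\tau\sim\pi_q$ under $P_{q,x}$ for all $q\in\mathcal Q(s,B)$ and $x\in\mathbb T^d$, and*
$$
\sup_{q\in\mathcal Q(s,B)}\ \sup_{x\in\mathbb T^d}E_{q,x}\,\tau^p<\infty .
$$

The theorem applies to diffusions observed at integer times, without reversibility or continuity of the drift.

**Corollary 1.** *For each $d$ and $M$ there is an integer-valued, almost surely finite randomised stopping time $\tau$ with the following property. Let $b$ be any measurable periodic vector field with $\|b\|_\infty\le M$, and let $dX_t=b(X_t)dt+dW_t$ on $\mathbb T^d$, where $W$ is a Brownian motion. Then $X_\tau$ has the invariant law of the diffusion.*

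*Proof.* By [2], the transition density on $\mathbb R^d$ has upper and lower Gaussian bounds for $0<t\le2$, with constants depending only on $d$ and $M$. In each space variable it solves a uniformly parabolic equation in divergence form with bounded coefficients. By [3] there is therefore $s=s(d,M)\in(0,1)$ such that its $C^s$-norm on a unit ball at $t=1$ is at most a constant times its supremum over a larger parabolic cylinder. Summing over $\mathbb Z^d$ shows that the time-one density on the torus lies in $\mathcal Q(s,B)$ for some $B=B(d,M)$. The chain $X_0,X_1,\dots$ has the same invariant law as the diffusion, so Theorem 1 applies. ∎

### 2.4. Lower bounds for exact samplers

The exponent in Theorem 1 cannot be increased, even if restarts and arbitrary outputs are allowed.

**Theorem 2.** *Let an algorithm be exact on $\mathcal Q(s,B)$. Then for generic $q\in\mathcal Q(s,B)$,*
$$
E_q\,\tau^p=\infty\qquad\text{for all }p>\frac{s}{2s+d}.
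$$

Since $s/(2s+d)<1/2$, the expected running time is generically infinite for every $s$ and $d$. This holds although $B$ may be so close to one that the chain is nearly an independent sequence.

The next result shows that some quantitative regularity has to be known. It corresponds to the need to know the number of states in [4].

**Theorem 3.** *No algorithm is exact on the class of all infinitely differentiable transition densities with $1/2<q<3/2$.*

**Remark 1.** We do not decide the boundary case $p=s/(2s+d)$. We also do not claim that Theorem 2 extends to the smaller class of diffusion kernels in Corollary 1.

### 2.5. Unbiased estimation from one trajectory

Exact sampling is often relaxed to unbiased estimation, for which finite variance and finite expected cost are the usual requirements [5, 7, 19].

**Theorem 4.** *Let $f\in C(\mathbb T^d)$ be non-constant. Suppose that a passive algorithm, started at a fixed point, stops almost surely and has a real output $Y$ with $E_qY=\pi_q(f)$ for all $q\in\mathcal Q(s,B)$. Then $E_qY^2+E_q\tau=\infty$ for generic $q\in\mathcal Q(s,B)$.*

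**Remark 2.** The second moment cannot be replaced by a lower one. Let $A_k$ be the average of $f$ over the first $2^k$ steps, and $A_{-1}=0$. Draw $J\ge0$ with probabilities $\varpi_k\propto2^{-k}(k+1)^{-2}$. The estimator $(A_J-A_{J-1})/\varpi_J$, as in [15, 19], is unbiased and has finite expected cost. Since $E(A_k-\pi(f))^2\le C2^{-k}$, it has finite moments of every order less than two.

## 3. Proofs of the main results

### 3.1. Proof of Theorem 1

Fix
$$
p<p_1<p_2<p_3<\gamma,\qquad \delta=1-p_2/p_3,\qquad m_*=2+\lceil2d/s\rceil,
$$
and choose $r\ge2$ with $(p_2-p_1)r\delta\ge2$. Constants here and in Section 4 depend only on these parameters and on $d,s,B$.

#### 3.1.1. Estimable functions and a key lemma

An *$n$-statistic* is a Borel function of $(x,y,X_1,\dots,X_n)$ that does not involve $q$. The parameter $x$ will be the starting point, and $y$ a possible stopping point. In this subsection $E=E_{q,x}$, and $\|\cdot\|_r$ is the norm of $L^r(P_{q,x})$.

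Call a function $F(q,x,y)$ *$\kappa$-estimable* if $|F|\le\kappa$ and, for each $n\ge1$, there is an $n$-statistic $\hat F_n$ with $|\hat F_n|\le\kappa$ and
$$
\|\hat F_n-F(q,x,y)\|_r\le\kappa n^{-p_2}\qquad\text{for all }q\in\mathcal Q(s,B),\ x,y\in\mathbb T^d .
$$
By Minkowski's inequality, a countable sum of $\kappa_i$-estimable functions is $\sum_i\kappa_i$-estimable whenever this sum is finite.

The following lemma is proved in Section 4.

**Lemma 1.** *Let $Z$ be a $T$-statistic with $|Z|\le2$, where $T\ge1$. Let $F$ be either $EZ$ or $E[Z\,e_{m_*}(X_T,y)]$. For each $n\ge1$ there is an $n$-statistic $\hat F_n$ such that $\|\hat F_n-F\|_r\le CTn^{-p_3}$ for all $q,x,y$.*

Suppose in addition that $|F|\le\eta$ everywhere. We may assume $\eta\le2B^2$. After truncating $\hat F_n$ at $\pm\eta$, the error is at most
$$
\min(2\eta,\,CTn^{-p_3})\le CT\eta^\delta n^{-p_2}.
$$
Hence
$$
|F|\le\eta\quad\Longrightarrow\quad F\text{ is }CT\eta^\delta\text{-estimable}. \tag{3}
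$$
For $m\ge m_*$, the Markov property gives
$$
E[Ze_m(X_T,y)]=E[Ze_{m_*}(X_{T+m-m_*},y)].
$$
By (2) and (3), therefore,
$$
E[Z\,e_m(X_T,y)]\ \text{ is }\ C(T+m)\theta^{\delta m}\text{-estimable}. \tag{4}
$$

#### 3.1.2. Correcting the bias

For $k\ge0$ and an integer $\ell\ge m_*$, put
$$
\beta_k=(1-2^{-p_1})2^{-p_1k},\qquad \bar e_k=e_{\ell2^k}(X_{2^k},y),\qquad F_0=-\frac12\sum_{k\ge0}\beta_kE\bar e_k .
$$
Note that $\sum_k\beta_k=1$.

**Lemma 2.** *There are $\Lambda\ge1$ and $\ell\ge m_*$ such that $F_0$ is $1/(4\Lambda)$-estimable and the following holds. For every $\kappa$-estimable $F$ there are $2^k$-statistics $v_k$ with $|v_k|\le\Lambda\kappa\beta_k$ such that*
$$
F-\sum_{k\ge0}E[v_k(1+\bar e_k)]
$$
*is $\kappa/2$-estimable.*

*Proof.* By scaling, take $\kappa=1$. Let $\Delta_0=\hat F_1$ and $\Delta_k=\hat F_{2^k}-\hat F_{2^{k-1}}$ for $k\geq1$. Then
$$
|\Delta_k|\le2,\qquad \|\Delta_k\|_r\le3\cdot2^{-p_2k},\qquad \sum_kE\Delta_k=F .
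$$
Define $v_k=\Delta_k1\{|\Delta_k|\le\Lambda\beta_k\}$. The function in the statement equals
$$
\sum_kE[\Delta_k-v_k]-\sum_kE[v_k\bar e_k]. \tag{5}
$$

For the first sum,
$$
E|\Delta_k-v_k|\le\frac{E|\Delta_k|^r}{(\Lambda\beta_k)^{r-1}}\le C\Lambda^{-1}2^{-(p_2-p_1)rk}.
$$
By (3) with $T=2^k$ and the choice of $r$, the function $E[\Delta_k-v_k]$ is $C\Lambda^{-\delta}2^{-k}$-estimable. The constant does not depend on $F$. We fix $\Lambda$ so large that the first sum in (5) is $1/4$-estimable.

By (4), both the second sum in (5) and $F_0$ are estimable with constant
$$
C\sum_k(1+\ell)2^k\theta^{\delta\ell2^k}.
$$
This is at most $1/(4\Lambda)\le1/4$ once $\ell$ is large. ∎

Apply Lemma 2 repeatedly, starting from $F_0$. We obtain $2^k$-statistics $v_k^{(j)}$ and functions
$$
F_{j+1}=F_j-\sum_kE[v_k^{(j)}(1+\bar e_k)],\qquad j\ge0,
$$
such that $F_j$ is $2^{-j}/(4\Lambda)$-estimable and $|v_k^{(j)}|\le2^{-j}\beta_k/4$. Thus
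$$
w_k=\frac{\beta_k}2+\sum_{j\ge0}v_k^{(j)}
$$
is a $2^k$-statistic with $0\le w_k\le\beta_k$. All series converge absolutely and $F_j\to0$. Consequently, for all $q,x,y$,
$$
\sum_kE[w_k(1+\bar e_k)]=\Big(\frac12-F_0\Big)+\sum_j(F_j-F_{j+1})=\frac12 . \tag{6}
$$

#### 3.1.3. The stopping rule

An *attempt* from the current position $x$ proceeds as follows, with time counted from the start of the attempt.

1. Draw $J$ independently of the past, with $P(J=k)=\beta_k$.
2. Observe the chain for $(1+\ell)2^J$ steps, and let $y$ be its position.
3. Stop with probability $w_J(x,y,X_1,\dots,X_{2^J})/\beta_J$.

If the attempt does not stop, start a new one from $y$.

Given the past, the position at which an attempt stops has sub-probability density
$$
\sum_kE\big[w_k\,q^{(\ell2^k)}(X_{2^k},y)\big]=\pi(y)\sum_kE[w_k(1+\bar e_k)]=\frac{\pi(y)}2
$$
by (6), whatever the value of $x$. So each attempt succeeds with conditional probability $1/2$, and $X_\tau\sim\pi$.

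The length of an attempt is independent of the event that the attempt is made. Since $u\mapsto u^p$ is subadditive and $p<p_1$,
$$
E\tau^p\le\sum_{i\ge1}2^{1-i}\sum_k\beta_k\big((1+\ell)2^k\big)^p<\infty .
$$
This bound does not depend on $q$ or $x$. ∎

### 3.2. Proofs of Theorems 2 and 3

#### 3.2.1. Random perturbations

Fix a smooth function $\varphi$ with compact support in $(-1/2,1/2)^d$ such that
$$
\int\varphi=0,\qquad \int\varphi^2=1,\qquad \varphi(0)\ne0.
$$
For $1/h\in\mathbb N$, divide $\mathbb T^d$ into cubes of side $h$ centred at the points of $h\mathbb Z^d$, called *cells*. Let $k(y)$ be the cell containing $y$. Let $\varphi_h$ be the $h\mathbb Z^d$-periodic function equal to $\varphi(\cdot/h)$ on the cell at the origin. For signs $\xi=(\xi_k)$, one for each cell, put
$$
\zeta(y)=\xi_{k(y)}\varphi_h(y).
$$
The function $\zeta$ is smooth and $\|h^s\zeta\|_{C^s}\le C$. It integrates to zero over every cell, so
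$$
\int g\zeta\to0\qquad(h\to0), \tag{7}
$$
uniformly in $\xi$ and in $g$ from any equicontinuous family.

We shall use perturbations $q_\xi$ of a density $q$ for which, on $\mathcal G_n$,
$$
\frac{dP_{q_\xi}}{dP_q}=\prod_{i\le n}(1+\xi_{k_i}\sigma_i). \tag{8}
$$
Here the cell $k_i$ and the number $\sigma_i\in[-1/2,1/2]$ are $\mathcal G_i$-measurable. Let $\bar P$ be the joint law of independent uniform signs $\xi$ and of a run under $q_\xi$. By Bayes' formula,
$$
\bar E[\xi_k\mid\mathcal G_n]=\tanh S_k(n),\qquad S_k(n)=\sum_{i\le n:\,k_i=k}\operatorname{artanh}\sigma_i . \tag{9}
$$
The same holds with $n$ replaced by an almost surely finite stopping time.

#### 3.2.2. The origin of an exact sample

**Proposition 1.** *Suppose that an algorithm is exact on a class $\mathcal U$, and that one of the following holds.*

*(i) $\mathcal U\subset\mathcal Q(s,B)$ is open in $\mathcal A^s$, and $\sup_{q\in\mathcal U}P_q(\tau>n)\le Cn^{-p}$ for some $p>\gamma$ and all $n\geq 1$.*

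*(ii) $\mathcal U$ is the class in Theorem 3.*

*Then for each $q\in\mathcal U$ there is $P_q$-almost surely an index $I\le\tau$ with $O=W_I$, and $z_I\sim\pi_q$.*

*Proof.* Fix $q\in\mathcal U$. Every response has a conditional density. Hence the $W_i$ are almost surely distinct, and $W_i\ne O$ for $i>\tau$. Let $I$ be the index with $W_I=O$, and put $I=\infty$ if there is none.

Fix smooth functions $a,\omega$ on $\mathbb T^d$. In case (ii) put $s=0$ and $B=2$. Set
$$
q_\xi(x,y)=q(x,y)+t\,a(x)\zeta(y),\qquad t=c_0h^s .
$$
For small $c_0>0$, we have $q_\xi\in\mathcal U$ for all $h$ and $\xi$, and (8) holds with
$$
k_i=k(W_i),\qquad \sigma_i=\frac{t\,a(z_i)\varphi_h(W_i)}{q(z_i,W_i)} .
$$
We compute the limit of $t^{-1}\bar E[\zeta(O)\omega(O)]$ as $h\to0$ in two ways. Constants may now depend on $q,a,\omega,c_0$.

*Step 1: the invariant law.* Write $\pi_\xi=\pi_{q_\xi}$. Identity (17) in the Appendix gives
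$$
\pi_\xi=\pi+t\,\pi_\xi(a)\Big(\zeta+\sum_{n\ge0}(\zeta Q)Q^n\Big).
$$
By (7), $\|\zeta Q\|_\infty\to0$. By (16), the series therefore tends to zero uniformly in $y$ and $\xi$. Integrating against $a$ and using (7) again, we get $\pi_\xi(a)\to\pi(a)$ uniformly in $\xi$.

Under $q_\xi$ the output has density $\pi_\xi$. Averaged over $\xi$, the function $\zeta$ vanishes, while $\zeta^2=\varphi_h^2$ for every $\xi$. With (19) we obtain
$$
t^{-1}\bar E[\zeta(O)\omega(O)]\to\pi(a)\int\omega . \tag{10}
$$

*Step 2: short runs.* Fix $m$. By (8),
$$
t^{-1}\bar E[\zeta(O)\omega(O);\tau\le m]=E_q[\omega(O)\varphi_h(O)H_h;\tau\le m],
$$
where
$$
H_h=t^{-1}\operatorname{Ave}_\xi\Big[\xi_{k(O)}\prod_{i\le m}(1+\xi_{k_i}\sigma_i)\Big].
$$
The constant term of the product averages to zero, so $|H_h|\le C_m$.

For almost every run with $\tau\le m$, distinct points among $O,W_1,\dots,W_m$ lie in distinct cells once $h$ is small. Then $H_h=\sigma_I/t$ if $I<\infty$, and $H_h=0$ otherwise. Under $P_q$ the output has a density. Dominated convergence and (19) give
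$$
t^{-1}\bar E[\zeta(O)\omega(O);\tau\le m]\to E_q\Big[\frac{a(z_I)\,\omega(O)}{q(z_I,O)};\ I<\infty,\ \tau\le m\Big]. \tag{11}
$$

*Step 3: long runs.* We claim that
$$
\lim_{m\to\infty}\ \limsup_{h\to0}\ t^{-1}\big|\bar E[\zeta(O)\omega(O);\tau>m]\big|=0 . \tag{12}
$$

In case (ii), $t$ is constant. The average of (8) over $\xi$ is at most $2^n$, and it equals one when $W_1,\dots,W_n$ lie in distinct cells. Hence $\bar P(\tau>m)\to P_q(\tau>m)$ as $h\to0$. This proves (12), because $\tau$ is almost surely finite.

In case (i) we may assume $\gamma<p<1/2$. Choose $r\ge2$ so large that $p'=p(1-1/r)$ satisfies
$$
p'>1/r,\qquad (2s+d)p'-d/r>s .
$$
Put $\rho=t^2h^d$, which is of order $h^{2s+d}$.

Consider $S_k(n)$ under $P_{q_\xi}$. Its increments are bounded by $Ct$, and they vanish outside an event of conditional probability at most $Bh^d$. Their conditional means are $O(\rho)$. Indeed, $\operatorname{artanh}\sigma=\sigma+O(\sigma^2)$, and the term of first order in $t$ is $t\,a(z_i)$ times the integral of $\varphi_h$ over a cell, which is zero. For $n\rho\le1$, Rosenthal's inequality (18) therefore gives
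$$
\bar E|S_k(2n)|^r\le C\big((n\rho)^{r/2}+nt^rh^d\big).
$$
Summing over the $h^{-d}$ cells,
$$
\Big(\bar E\max_k|S_k(2n)|^r\Big)^{1/r}\le C\big(h^{-d/r}(n\rho)^{1/2}+n^{1/r}t\big).
$$
On $\{n<\tau\le2n\}$ the output is $\mathcal G_{2n}$-measurable. By (9), Hölder's inequality and the tail bound in (i),
$$
\big|\bar E[\zeta(O)\omega(O);n<\tau\le2n]\big|\le Cn^{-p'}\big(h^{-d/r}(n\rho)^{1/2}+n^{1/r}t\big).
$$
Sum this over $n=2^jm\le1/\rho$. The remaining event is contained in $\{\tau>1/\rho\}$ and has probability at most $C\rho^p$. We find
$$
\big|\bar E[\zeta(O)\omega(O);\tau>m]\big|\le C\big(h^{-d/r}\rho^{p'}+\rho^p+t\,m^{1/r-p'}\big).
$$
The first two terms are $o(t)$ by the choice of $r$. This proves (12).

*Conclusion.* Combining (10), (11) and (12),
$$
E_q\Big[\frac{a(z_I)\,\omega(O)}{q(z_I,O)};\ I<\infty\Big]=\pi(a)\int\omega
$$
for all smooth $a,\omega$. Such products determine finite measures on $\mathbb T^d\times\mathbb T^d$. So the law of $(z_I,O)$ on $\{I<\infty\}$ is $\pi(z)q(z,y)\,dz\,dy$. This measure has mass one and first marginal $\pi$. ∎

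#### 3.2.3. Completion of the proofs

Suppose that the hypotheses of Proposition 1 hold for a non-empty class $\mathcal U$. Replace the output $O=W_{I_0}$ by $z_{I_0}$, keeping the queries and the stopping time. By the proposition, the new algorithm is again exact on $\mathcal U$, and it satisfies the same hypotheses.

Iterating, we obtain under any $q\in\mathcal U$ random positive integers $I_0,I_1,\dots$ such that almost surely
$$
z_{I_j}=W_{I_{j+1}}\qquad\text{for all }j\ge0 .
$$
For $i\ge l$, the query $z_l$ is $\mathcal G_{i-1}$-measurable, so $P_q(W_i=z_l)=0$. It follows that $I_0>I_1>I_2>\cdots$, which is impossible. Case (ii) proves Theorem 3.

For Theorem 2, fix $p>\gamma$. By case (i) and Markov's inequality, $q\mapsto E_q\tau^p$ is unbounded on every non-empty open subset of $\mathcal A^s$ contained in $\mathcal Q(s,B)$. It is lower semicontinuous, being the increasing limit of the continuous functions $E_q(\tau\wedge n)^p$. By Lemma 4 it is infinite for generic $q$. Intersect these sets along a sequence $p\downarrow\gamma$. ∎

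## 4. Kernel estimation for finite-horizon functionals

This section proves Lemma 1. We first work with independent stationary data. A *batch* consists of $N$ independent stationary paths $(X^i_0,\dots,X^i_T)$, $i\le N$, and different batches are independent. The norm $\|\cdot\|_r$ now refers to the law of the batches, and $\|\cdot\|_{L^r}$ to Lebesgue measure.

### 4.1. One-step estimates

Put
$$
h=N^{-1/(2s+d)},\qquad \varepsilon=h^s=(Nh^d)^{-1/2}=N^{-\gamma}.
$$
Let $K$ be a bounded function supported in $[-1/2,1/2]^d$, with $\int K=1$ and vanishing moments of all orders $j$ with $1\le j<s$. Let $K_h$ be the periodisation of $h^{-d}K(\cdot/h)$. By Taylor's formula, convolution with $K_h$ on $\mathbb T^d$, or with $K_h\otimes K_h$ on $\mathbb T^d\times\mathbb T^d$, changes a function $g\in C^s$ by at most $C\varepsilon\|g\|_{C^s}$ in supremum norm.

Let $(U_i,V_i)$ be i.i.d., where $U_i$ has a density bounded by $B$ and $E[|V_i|^r\mid U_i]\le A^r$. Then (18) gives
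$$
\Big\|\frac1N\sum_iK_h(z-U_i)V_i-E[K_h(z-U_1)V_1]\Big\|_r\le CA\big((Nh^d)^{-1/2}+(Nh^d)^{-1+1/r}\big)\le CA\varepsilon . \tag{13}
$$
The same holds with $|K_h|$ in place of $K_h$.

Let $\hat\pi(z)$ be $N^{-1}\sum_iK_h(z-X^i_0)$, truncated to the interval $[1/B,B]$. By (2) and (13), $\|\hat\pi(z)-\pi(z)\|_r\le C\varepsilon$ for all $z$. From a second batch define
$$
\hat q(z,w)=\frac1{N\hat\pi(z)}\sum_iK_h(z-X_0^i)K_h(w-X_1^i),\qquad D=\hat q-q .
$$
Then $|\hat q|\le Ch^{-2d}$. Moreover, for deterministic bounded functions $g,\nu$ and all $z,w$:

(a) $\big\|\int D(z,u)g(u)\,du\big\|_r\le C\varepsilon\|g\|_{L^r}$;

(b) $\big\|\int\nu(u)D(u,w)\,du\big\|_r\le C\varepsilon\|\nu\|_\infty$;

(c) $\big\|\int|\hat q(u,w)|\,du\big\|_r\le C$.

For (a), apply (13) with $U_i=X_0^i$ and $V_i=\int K_h(u-X_1^i)g(u)\,du$. Young's inequality allows $A=C\|g\|_{L^r}$. The joint density $\pi(z)q(z,u)$ is bounded in $C^s$, so the mean in (13) is within $C\varepsilon\|g\|_{L^1}$ of $\pi(z)Qg(z)$. Division by $\hat\pi(z)$ gives (a).

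For (b), condition on $\hat\pi$ and apply (13) with $U_i=X_1^i$ and
$$
V_i=\int\frac{\nu(u)}{\hat\pi(u)}K_h(u-X_0^i)\,du .
$$
The mean is within $C\|\nu\|_\infty(\varepsilon+\|\hat\pi-\pi\|_{L^1})$ of $\nu Q(w)$, and Minkowski's inequality gives (b).

Finally, (c) follows from (13) with $|K_h|$ and $V_i=1$.

### 4.2. Estimation of a power of the kernel

The estimator $\hat q$ need not be consistent at a point. A product of sufficiently many independent copies, however, attains the $d$-dimensional rate.

**Lemma 3.** *From $2m_*+1$ batches one can form an estimator $\hat e$ with $|\hat e|\le B^2$ and*
$$
\sup_{z,y}\|\hat e(z,y)-e_{m_*}(z,y)\|_r\le C\varepsilon .
$$

*Proof.* Write $m=m_*$. Let $\hat q_1,\dots,\hat q_m$ be independent copies of $\hat q$, and $D_j=\hat q_j-q$. For fixed $y$ define
$$
g_1(z)=\hat q_1(z,y),\qquad g_{j+1}(z)=\int\hat q_{j+1}(z,w)g_j(w)\,dw .
$$
Put $\lambda_j=\big\|\int|g_j|\big\|_r$ and $\mu_j=\sup_z\|g_j(z)\|_r$. Then $\lambda_1\le C$ and $\mu_1\le Ch^{-2d}$.

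Condition on $g_j$. Using (c) with Minkowski's inequality, and then (a), we get
$$
\lambda_{j+1}\le C\lambda_j,\qquad \mu_{j+1}\le B\lambda_j+C\varepsilon\Big(E\int|g_j|^r\Big)^{1/r}\le B\lambda_j+C\varepsilon\mu_j .
$$
Hence $\lambda_j\le C$ for $j\le m$. Since $(m-2)s\ge2d$, also
$$
\mu_{m-1}\le C(1+\varepsilon^{m-2}h^{-2d})\le C .
$$

With the convention that $g_0$ is the unit mass at $y$, a telescoping sum gives
$$
\begin{aligned}
g_m(z)-q^{(m)}(z,y)={}&\int D_m(z,w)g_{m-1}(w)\,dw\\
&+\sum_{j=1}^{m-1}\int\Big[\int q^{(m-j)}(z,u)D_j(u,w)\,du\Big]g_{j-1}(w)\,dw .
\end{aligned}
$$
By (a), the first term has norm at most $C\varepsilon\mu_{m-1}$. The kernel $D_j$ is independent of $g_{j-1}$, and $q^{(m-j)}\le B$. By (b) and Minkowski's inequality, the $j$-th summand thus has norm at most $C\varepsilon\lambda_{j-1}$, where $\lambda_0=1$.

So $\|g_m(z)-q^{(m)}(z,y)\|_r\le C\varepsilon$. Form $\hat\pi$ from the last batch, and let $\hat e(z,y)$ be $g_m(z)/\hat\pi(y)-1$ truncated at $\pm B^2$. ∎

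### 4.3. Proof of Lemma 1

Let $Z'=Z$ if $F=EZ$, and $Z'=Z\,\hat e(X_T,y)$ otherwise. Condition on $\hat e$. Keep the parameters $x,y$ in $Z'$ fixed, and define $G(z)=E_{q,z}Z'$.

Conditioning on the first step shows that $G=QG_1$ with $|G_1|\le2B^2$. Hence $\|\pi G\|_{C^s}\le C$, although $Z$ is merely measurable.

Evaluate $Z'$ on the paths of one further batch, with values $Z'_i$, and set
$$
\hat F=\frac1{N\hat\pi(x)}\sum_iK_h(x-X_0^i)Z_i' .
$$
By (13), $\|\hat F-G(x)\|_r\le C\varepsilon$. In the first case $G(x)=F$. In the second,
$$
|G(x)-F|\le2\int q^{(T)}(x,z)\,|\hat e(z,y)-e_{m_*}(z,y)|\,dz,
$$
which has norm at most $C\varepsilon$ by Lemma 3. After truncation of $\hat F$ at $\pm2B^2$, we have in both cases
$$
\|\hat F-F\|_r\le CN^{-\gamma}. \tag{14}
$$

It remains to obtain the $2m_*+2$ batches from $n$ steps of one trajectory. Put
$$
L=\Big\lceil\frac{(r+1)\log n}{\log(1/\theta)}\Big\rceil,\qquad N=\Big\lfloor\frac n{(2m_*+2)(T+L)}\Big\rfloor .
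$$
If $N=0$, then $Tn^{-p_3}$ is bounded below and $\hat F_n=0$ suffices.

Otherwise, alternately wait $L$ steps and record a path of $T$ steps. Given the earlier paths, the law of each initial point is within $\theta^L$ of $\pi$ in total variation. The joint law of the recorded paths is therefore within $n\theta^L\le n^{-r}$ of that of independent stationary paths. As $\hat F$ and $F$ are bounded, (14) yields
$$
\|\hat F_n-F\|_r\le C(N^{-\gamma}+n^{-1})\le C\Big(\frac{T\log(2n)}n\Big)^\gamma\le CTn^{-p_3}. \qquad∎
$$

## 5. Proof for Section 2.5

By translation we may assume $X_0=0$. The function $q\mapsto E_q[Y^2+\tau]$ is lower semicontinuous, being the increasing limit of
$$
E_q\big[(Y^2\wedge n)1\{\tau\le n\}+\tau\wedge n\big].
$$
By Lemma 4, it suffices to derive a contradiction from the assumption that it is bounded on a non-empty set $\mathcal U\subset\mathcal Q(s,B)$ that is open in $\mathcal A^s$.

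Throughout, $\psi$ is a smooth function with $\int\psi=0$. For the density $q$ under consideration we write $Y'=Y-\pi_q(f)$.

### 5.1. Conditional unbiasedness

We show by induction on $j$ that
$$
E_q[Y\mid X_1,\dots,X_j]=\pi_q(f)\quad\text{a.s., for all }q\in\mathcal U . \tag{15}
$$
The case $j=0$ is the hypothesis. Assume (15) for $j-1$. Fix $q\in\mathcal U$ and a bounded function $\chi$ of $X_1,\dots,X_{j-1}$.

We now perturb the first argument of $q$:
$$
q_\xi(x,y)=q(x,y)+t\,\zeta(x)\psi(y),\qquad t=c_0h^s,
$$
with $c_0$ so small that $q_\xi\in\mathcal U$. Then (8) holds with
$$
k_i=k(X_{i-1}),\qquad \sigma_i=\frac{t\,\varphi_h(X_{i-1})\psi(X_i)}{q(X_{i-1},X_i)} .
$$
By (17) and (16), $|\pi_{q_\xi}(f)-\pi_q(f)|\le Ct|\pi_{q_\xi}(\zeta)|$. This is $o(t)$ uniformly in $\xi$, by (2) and (7). The induction hypothesis at $q_\xi$ therefore gives
$$
\bar E[\chi\,\zeta(X_{j-1})Y']=o(t).
$$
By (9) at the time $\tau\vee j$, the left side equals
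$$
\bar E\big[\chi Y'\varphi_h(X_{j-1})\tanh(\operatorname{artanh}\sigma_j+R)\big],\qquad R=\sum_{i\le\tau\vee j,\ i\ne j,\ k_i=k_j}\operatorname{artanh}\sigma_i .
$$

We bound $R$ under $P_{q_\xi}$. The terms with $i<j$ sum to $O(t)$, and they are absent outside an event of probability $O(h^d)$.

Let $V$ be the number of terms with $i>j$. For such $i$, both $k_j$ and the event $\{\tau\ge i-1\}$ are $\mathcal G_{i-2}$-measurable, while $X_{i-1}$ has conditional density at most $B$. Hence
$$
E_{q_\xi}V\le Bh^d\sum_{i>j}P_{q_\xi}(\tau\ge i-1)\le Ch^d .
$$
Each $\operatorname{artanh}\sigma_i$ is $O(t)$ and has conditional mean $O(t^2)$, because $\int\psi=0$. So these terms add up to a martingale sum with second moment $O(t^2h^d)$, plus a remainder bounded by $Ct^2V$. Altogether,
$$
\bar E\min(4,R^2)\le Ct^2h^d .
$$
Since $|\tanh(\operatorname{artanh}\sigma_j+R)-\sigma_j|\le\min(2,|R|)$, the Cauchy–Schwarz inequality gives
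$$
\bar E\Big[\chi Y'\varphi_h(X_{j-1})^2\frac{\psi(X_j)}{q(X_{j-1},X_j)}\Big]\to0 .
$$

Here $\bar E$ may be replaced by $E_q$. Indeed, $\bar P\to P_q$ in total variation on each $\mathcal G_n$. The contribution of $\{\tau>n\}\cup\{|Y'|>n\}$ is $O(n^{-1/2})$ under both laws, uniformly in $h$.

Now use (19) if $j\ge2$, and $\varphi_h(0)=\varphi(0)\ne0$ if $j=1$. We conclude that
$$
E_q\Big[\chi Y'\frac{\psi(X_j)}{q(X_{j-1},X_j)}\Big]=0 .
$$
Write $E_q[Y'\mid X_1,\dots,X_j]=M(X_1,\dots,X_j)$. As $\chi$ is arbitrary,
$$
\int M(X_1,\dots,X_{j-1},w)\psi(w)\,dw=0\quad\text{a.s.}
$$
Let $\psi$ range over the non-constant sines and cosines. Then $M$ does not depend on its last argument. It thus equals $E_q[Y'\mid X_1,\dots,X_{j-1}]=0$, which proves (15).

### 5.2. The contradiction

Fix $q\in\mathcal U$, and for small $t>0$ put $q_t(x,y)=q(x,y)+t\psi(y)$. By (17),
$$
E_{q_t}Y'=\pi_{q_t}(f)-\pi_q(f)=t\int\psi u,\qquad u=\sum_{n\ge0}Q^n(f-\pi_q(f)).
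$$
The function $u$ is continuous and solves the Poisson equation $u-Qu=f-\pi_q(f)$.

Let $P'$ be the law under which the first $n$ transitions follow $q_t$ and the later ones follow $q$. Its density with respect to $P_q$ is a function of $X_1,\dots,X_n$, bounded by $(1+Ct)^n$. By (15), $E'Y'=0$.

On $\mathcal G_{\tau\vee n}$, the chain rule bounds the Kullback–Leibler divergence of $P'$ from $P_{q_t}$ by
$$
Ct^2E'(\tau-n)_+\le Ct^2(1+Ct)^nE_q(\tau-n)_+ .
$$
This also bounds the squared Hellinger distance $H^2$ of the two laws. By the Cauchy–Schwarz inequality,
$$
t\Big|\int\psi u\Big|=|E_{q_t}Y'-E'Y'|\le H\big(2E_{q_t}Y'^2+2E'Y'^2\big)^{1/2}.
$$
Divide by $t$ and let $t\to0$. This gives
$$
\Big|\int\psi u\Big|\le C\big(E_q(\tau-n)_+\big)^{1/2},
$$
with $C$ independent of $n$. Letting $n\to\infty$, we get $\int\psi u=0$ for every $\psi$. So $u$ is constant, and by the Poisson equation $f$ is constant too. This contradiction proves Theorem 4. ∎

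## 6. Appendix: auxiliary facts

### 6.1. Doeblin's bound and a perturbation identity

Let $1/B\le q\le B$. Then $q=1/B+\theta\tilde q$ for a transition density $\tilde q$. Hence $Q$ contracts the total variation norm of signed measures of mass zero by the factor $\theta$. There is thus a unique invariant law, and
$$
|Q^m(x,A)-\pi(A)|\le\theta^m
$$
for all $x$ and all Borel sets $A$. The identities $\pi=\pi Q$ and $q^{(m)}(x,\cdot)-\pi=(\delta_xQ^{m-1}-\pi)Q$ give (2).

If $\int g=0$, then $\|gQ^n\|_\infty\le B\theta^{n-1}\|g\|_{L^1}$ for $n\geq1$, so that
$$
\Big\|\sum_{n\ge0}gQ^n\Big\|_\infty\le(1+B^2)\|g\|_\infty . \tag{16}
$$

Let $q'(x,y)=q(x,y)+g_1(x)g_2(y)$ be another continuous positive transition density, with $\int g_2=0$. Subtracting the two invariance equations gives
$$
\pi_{q'}-\pi=(\pi_{q'}-\pi)Q+\pi_{q'}(g_1)g_2 .
$$
By iteration,
$$
\pi_{q'}-\pi=\pi_{q'}(g_1)\sum_{n\ge0}g_2Q^n . \tag{17}
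$$

### 6.2. Moments and oscillating integrals

For martingale differences $M_i$ with respect to a filtration $(\mathcal F_i)$ and $r\ge2$, Rosenthal's inequality [8, Theorem 2.12] states that
$$
E\Big|\sum_iM_i\Big|^r\le C_r\Big(E\Big(\sum_iE[M_i^2\mid\mathcal F_{i-1}]\Big)^{r/2}+\sum_iE|M_i|^r\Big). \tag{18}
$$

Since $\varphi_h^2$ is bounded and has mean one on each cell, $\int g\varphi_h^2\to\int g$ for continuous $g$, and then for all $g\in L^1$. If $X$ has a density on $\mathbb T^d$ and $V$ is integrable, the signed measure $E[V;X\in\cdot\,]$ has a density. Therefore
$$
E[V\varphi_h(X)^2]\to EV\qquad(h\to0). \tag{19}
$$

### 6.3. A category argument

**Lemma 4.** *Let $\Phi:\mathcal Q(s,B)\to[0,\infty]$ be lower semicontinuous. Suppose that $\Phi$ is unbounded on every non-empty open subset of $\mathcal A^s$ contained in $\mathcal Q(s,B)$. Then $\Phi(q)=\infty$ for generic $q$.*

*Proof.* For $q\in\mathcal Q(s,B)$ and $0<t<1$, the density $(1-t)q+t$ has norm less than $B$ and minimum greater than $1/B$. It is therefore an interior point of $\mathcal Q(s,B)$ in $\mathcal A^s$. So every non-empty relatively open subset of $\mathcal Q(s,B)$ contains a non-empty open subset of $\mathcal A^s$. The closed sets $\{\Phi\le n\}$ are thus nowhere dense, and Baire's theorem applies. ∎
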